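# A short proof of the strong Neuwirth conjecture for Montesinos knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozawa and Rubinstein proved that every non-torus Montesinos knot bounds an essential non-orientable spanning surface. We give a short, elementary proof. We round the fractions of the knot to integers to obtain an essential surface with first Betti number at most two, and then undo the rounding by plumbing twisted bands. A rounding that changes parity forces one of these bands to be a Möbius band.

## 1. Introduction

Let $K\subset S^3$ be a knot with exterior $E$. A spanning surface $F$ of $K$, regarded as lying in $E$, is *essential* if $\pi_1F\to\pi_1E$ and $\pi_1(F,\partial F)\to\pi_1(E,\partial E)$ are injective. In [OR] this is called algebraically incompressible and boundary incompressible. We prove the main theorem of [OR] in the following form.

**Theorem.** *Let $K$ be a non-trivial Montesinos knot other than the torus knots $T(3,4)$, $T(3,5)$ and their mirror images. Then $K$ bounds an essential non-orientable spanning surface $F$.*

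It follows that every non-trivial Montesinos knot satisfies Neuwirth's conjecture [N]: it lies on a closed surface that meets $E$ in a connected, incompressible and boundary incompressible surface. One takes the boundary of a thickening of $F$, or the standard torus for the exceptions.

**Previous work.** The strong Neuwirth conjecture [IOT, OR] asks for such an $F$ for every prime non-torus knot. Dunfield [D] showed that it fails in general. The only proof for Montesinos knots that I know of is that of [OR]. It uses:

- the Murasugi sum theorem of Gabai [G] and Ozawa [O], since refined by Kindred [Ki];
- the essentiality of alternating checkerboard surfaces and of adequate homogeneous state surfaces [O];
- the adequacy properties of Montesinos diagrams;
- a classification of the essential pretzel surfaces $P(-p_1,p_2,\dots,p_n)$ for all $n$;
- a diagrammatic analysis of four remaining cases.

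**What is new.** The contribution is the proof. It assumes none of the results just listed, nor the Hatcher–Oertel classification [HO]. A parity rule for rounding (Lemma 3) replaces the state surfaces and reduces the choice of $F$ to arithmetic mod 2. We then need to plumb only one band at a time, which takes a single outermost-arc argument (Lemma 2). The only pretzel surfaces needed have three bands, and they are handled by a linking number or a two-letter word (Lemma 4).

Several ingredients are known, though we prove them here. Lemma 2 is a special case of the Gabai–Ozawa theorem. Plumbing along continued fractions is classical [C, HT]. Lemma 4 overlaps with the pretzel theorem of [OR] and with earlier work of Valdez-Sánchez [V] on once-punctured Klein bottles.

**What we assume.** We use the loop theorem, the standard facts on rational tangles recalled in §3, and the following description of primitive elements (members of a basis) in the free group $\langle x,y\rangle$.

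**Fact** [CMZ]. *Suppose $x^{m_1}y^{n_1}\cdots x^{m_k}y^{n_k}$ is primitive, where $k\ge1$ and all exponents are non-zero. After possibly inverting or exchanging the generators, all $m_i$ equal $1$ and all $n_i$ lie in $\{j,j+1\}$ for some $j\geq1$.*

The same conclusion holds for powers of primitive elements, since repeating a cyclic word does not change its sets of exponents.

## 2. Good surfaces

Let $F\subset S^3$ be a compact connected surface with boundary a link $L$. Thicken $F$ to a handlebody $N(F)$ with $L\subset\partial N(F)$, and let $H$ be the closure of $S^3- N(F)$. Then $\partial H-L$ is a double cover of the interior of $F$.

A properly embedded disc $D\subset H$ is *bad* if $\partial D$ meets $L$ transversely in at most one point and does not bound a disc in $\partial H-L$. The surface $F$ is *good* if there is no bad disc. For example, a disc is good.

**Lemma 1.** *A good non-orientable surface $F$ bounded by a non-trivial knot $K$ is essential.*

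*Proof.* The surface $S=\partial H-K$ is connected. Its fundamental group injects into $\pi_1F$ because $S$ is a covering, and into $\pi_1H$ by the loop theorem. Hence $\pi_1F$ injects into $\pi_1E=\pi_1F*_{\pi_1S}\pi_1H$.

Since $K$ is non-trivial, $\pi_1\partial E\cong\mathbb Z^2$ also injects. The group $\pi_1F\cap\pi_1\partial E$ is free and abelian, hence cyclic. It contains the class of $\partial F$, which is indivisible in $\pi_1\partial E$, so it equals $\pi_1\partial F$. This says that the map of coset spaces $\pi_1(F,\partial F)\to\pi_1(E,\partial E)$ is injective. Base points do not matter, as $\partial F$ is connected. ∎

Let $\alpha$ be a properly embedded arc in a surface $F_0$. Attach a band $\beta$ to $\partial F_0$ at the ends of $\alpha$, running parallel to $\alpha$ on one side of $F_0$. In $F=F_0\cup\beta$, a neighbourhood of $\alpha\cup\operatorname{core}(\beta)$ is an unknotted annulus or Möbius band. If it has $m$ half-twists, of either handedness, we say that $F$ is obtained by *plumbing an $m$-band*.

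**Lemma 2.** *If $F_0$ is good and $m\ge2$, then $F$ is good.*

*Proof.* Write $H_0,L_0$ and $H,L$ for the complements and boundaries of $F_0$ and $F$.

*Cutting $H$.* We obtain $N(F)$ from $N(F_0)$ by adding a 1-handle around $\beta$. Let $Q\subset H$ be the disc between this handle and $\alpha$. The two edges of $\beta$ are parallel helices on the handle. Together they cross $\partial Q$ exactly $m$ times, always in the same direction. Since $m\geq2$, each crosses at least once.

Cutting $H$ along $Q$ cancels the handle and gives back $H_0$, with two disjoint copies $Q_+,Q_-$ of $Q$ in its boundary. The helices fall into $m+2$ arcs. Two run from one foot of the handle to $Q_+$, and two run from $Q_-$ to the other foot. The other $m-2$, which we call *rungs*, join $Q_-$ to $Q_+$.

Join the first two arcs by a chord of $Q_+$, and the next two by a chord of $Q_-$. Up to isotopy, this restores the two short arcs of $L_0$ that were removed at the feet. Indeed, everything takes place in the disc formed by $Q_+$, $Q_-$ and the slit side of the handle, where disjoint arcs are determined by their endpoints. In summary:

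> Each of $Q_\pm$ meets $L_0$ in one chord, and $L$ cut along $Q$ consists of the rest of $L_0$ together with the rungs.

*There is no bad disc.* Suppose otherwise, and choose a bad disc $D\subset H$ in general position with $|\partial D\cap\partial Q|$ minimal. Remove all circles of $D\cap Q$ by innermost disc exchanges, which leave $\partial D$ unchanged.

Suppose $D$ misses $Q$. Since $F_0$ is good, $\partial D$ bounds a disc $\Delta\subset\partial H_0-L_0$. The discs $Q_\pm$ meet $L_0$ and miss $\partial\Delta$, so they lie outside $\Delta$. A rung has both ends outside $\Delta$ and crosses $\partial\Delta$ at most once, so it too misses $\Delta$. Thus $\Delta\subset\partial H-L$, a contradiction.

So $Q$ cuts at least two outermost discs from $D$. One of them, $\delta$, misses $L$. View $\delta$ in $H_0$. Its boundary meets, say, $Q_+$ in an arc $\sigma$ and misses $Q_-$. Isotope the chord $L_0\cap Q_+$ within $Q_+$ so that it crosses $\sigma$ at most once. Since $F_0$ is good, $\partial\delta$ bounds a disc $\Delta\subset\partial H_0-L_0$.

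As before, $Q_-$ lies outside $\Delta$. So do the rungs, which miss $\partial\Delta$ and end on $Q_-$. Exactly one of the two halves of $Q_+-\sigma$ lies in $\Delta$. Removing it from $\Delta$ leaves a bigon in $\partial H-L$ between $\partial D$ and $\partial Q$. Pushing $\partial D$ across this bigon contradicts minimality. ∎

## 3. Rounding

Write $[r]$ for the rational tangle with fraction $r$. For an integer $a$, the tangles $[a]$ and $[1/a]$ are horizontal and vertical twists with $|a|$ crossings. A quarter turn takes $[r]$ to $[-1/r]$, and $[a]+[r]=[r]+[a]=[r+a]$.

The Montesinos link $M(r_1,\dots,r_n)$ is the numerator closure of $[r_1]+\dots+[r_n]$. For non-zero rationals $t_i$, put $P(t_1,t_2,t_3)=M(1/t_1,1/t_2,1/t_3)$. We use the following standard facts ([C], [BZ, Ch. 12]).

- The link is unchanged if the $r_i$ are permuted cyclically, or if integers with sum zero are added to them. Negating all the $r_i$ gives the mirror image.
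- If $r_i=p_i/q_i$ in lowest terms, the determinant is $\bigl|\sum_i p_i\prod_{j\ne i}q_j\bigr|$. For a knot it is odd, so at most one $q_i$ is even.
- If $n\le2$, or some $r_i=\infty$, a non-trivial Montesinos knot is a connected sum of one or more two-bridge knots. Each of these is $M(p/q)$ with $p\ge3$ odd, and depends only on $p$ and on $q$ mod $p$.
- Up to mirror image, $P(-2,3,3)=T(3,4)$ and $P(-2,3,5)=P(-2,5,3)=T(3,5)$.

A *rounding* of a rational $r$ is an integer $a$ with $|r-a|<1$. Its *error* is $r-a$. Call a rational number *odd* if it is a quotient of two odd integers.

**Lemma 3.** *Let $a$ be a rounding of $r$. Suppose a good surface $F$ meets a ball $B$ in a horizontal twisted band whose edges form $[a]$. Then $F$ can be enlarged inside $B$ to a good surface whose boundary meets $B$ in $[r]$. If the error is odd, the new surface is non-orientable. The same holds for a vertical band, with $[1/a]$ and $[1/r]$ in place of $[a]$ and $[r]$.*

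*Proof.* We use induction on the denominator of $r$. The vertical statement for $r$ is the horizontal statement for $-r$ after a quarter turn, so we treat the horizontal one.

If $r=a$ there is nothing to do. Otherwise write $r=a+1/r'$. Then $|r'|>1$, and $r'$ has smaller denominator than $r$. Round $r'$ away from zero to $a'$, so that $|a'|\ge2$.

At a flat place to the right of the twists, plumb an $|a'|$-band that runs vertically in front of the given band, from its top edge to its bottom edge. With the appropriate handedness, the boundary tangle becomes $[a]+[1/a']$. The surface is good by Lemma 2. Now apply the inductive hypothesis in a small ball around the twists of the new band. This gives a good surface with boundary tangle $[a]+[1/r']=[r]$.

Suppose $r-a$ is odd. Then $r'$ is odd. If $a'$ is odd, we have plumbed a Möbius band. If $a'$ is even, then $r'-a'$ is odd, and the surface is non-orientable by induction. ∎

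## 4. The starting surfaces

For integers $a_i$, the link $M(a_1,\dots,a_n)$ bounds an unknotted band with $|\sum a_i|$ half-twists. The link $P(a_1,a_2,a_3)$ bounds its *pretzel surface*, which consists of two discs joined by three vertical twisted bands. These surfaces meet each tangle ball as Lemma 3 requires.

**Lemma 4.** *The following surfaces are good:*

*(a) an unknotted band with at least two half-twists, or a boundary connected sum of such bands;*

*(b) the pretzel surface of $P(a_1,a_2,a_3)$, if the $a_i$ are even and non-zero;*

*(c) the pretzel surface of $P(-a,b,c)$, if $a\ge1$ and $b,c\ge3$ are odd, unless $(a,b,c)$ is $(2,3,3)$, $(2,3,5)$ or $(2,5,3)$. Here $a$ may have either parity.*

*Proof.* For (a), start with a disc, plumb along boundary-parallel arcs, and apply Lemma 2.

In (b) and (c), $H$ is a handlebody of genus two. Suppose $D$ is a bad disc. We may assume that $D$ misses $L$. For if it meets a component $\ell$ once, replace it by the band sum of two copies of $D$ along $\ell$. The new boundary misses $L$ and cuts $\partial H$ into two punctured tori.

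*(b)* Here $\partial H-L$ consists of two pairs of pants, so $\partial D$ is parallel to a component of $L$. That component then has linking number zero with the other two. But the three linking numbers are $\pm a_i/2\neq0$.

*(c)* Here $L$ is a knot. Let $w$ be its conjugacy class in $\pi_1H$. If $\partial D$ bounds a disc in $\partial H$, that disc contains $L$, and $w=1$. Otherwise $D$ cuts $H$ into one or two solid tori, one of which contains $L$. So $w$ is trivial or a power of a primitive element.

We now read $w$ from the pretzel diagram. Put $b=2s+1$ and $c=2t+1$. Three regions lie outside the surface: the outer region $X$, the region $Y$ between columns 1 and 2, and the region $Z$ between columns 2 and 3. The handlebody $H$ consists of a ball in front of the diagram and a ball behind it, joined by 1-handles through $X$, $Y$ and $Z$. Let $x$ and $y$ be the free generators that pass from back to front through $X$ and $Y$ respectively, and return through $Z$.

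The knot lies on the front ball at overcrossings and on the back ball at undercrossings. So an edge of the diagram bordering $X$ contributes $x$ if it runs from under to over, $x^{-1}$ if it runs from over to under, and nothing otherwise. The same rule holds for $Y$ and $y$. Edges bordering $Z$ contribute nothing.

Draw the overstrands NW–SE in columns 2 and 3, and NE–SW in column 1. (The opposite convention only inverts $x$ and $y$.) Then:

- each strand of column 2, read downwards, gives $y^s$;
- each strand of column 3, read upwards, gives $x^t$;
- column 1, read downwards, gives $yx^{-1}y\cdots$ from the top left and $x^{-1}yx^{-1}\cdots$ from the top right, each of length $a-1$;
- the four edges joining column 1 to the other columns are non-alternating and give nothing.

Start at the top left of column 2. If $a=2k+1$, the knot traverses the columns in the order $2{\downarrow},3{\uparrow},1{\downarrow},2{\uparrow},3{\downarrow},1{\uparrow}$, and
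$$w=y^sx^t\,(yx^{-1})^k\,y^{-s}x^{-t}\,(y^{-1}x)^k .$$
If $a=2k$, the order is $2{\downarrow},3{\uparrow},1{\downarrow},3{\uparrow},2{\downarrow},1{\uparrow}$, and
$$w=y^sx^t\,(yx^{-1})^{k-1}y\;x^ty^s\,(xy^{-1})^{k-1}x .$$

Both words are cyclically reduced, so $w\ne1$. If $a\ne2$, then $x$ occurs with both signs, contradicting the Fact. If $a=2$, then $w=y^sx^tyx^ty^sx$. The Fact forces one of $s,t$ to be $1$ and the other to be at most $2$. These are the excluded triples. ∎

## 5. Proof of the Theorem

By Lemmas 1 and 3, it suffices to round the entries of some presentation $M(\cdots)$ or $P(\cdots)$ of $K$ so that:

1. the resulting surface is listed in Lemma 4; and
2. either that surface is non-orientable, or some error is odd.

**Two-bridge knots.** Write $K=M(p/q)$ with $p$ odd and $0<|q|<p/2$. Then $|p/q|>2$, and $p/q$ is not an even integer. So it has an odd rounding $a$ with $|a|\ge3$, which gives a good Möbius band. For a connected sum of two-bridge knots, take the boundary connected sum of these Möbius bands and apply Lemma 3 in each summand.

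After absorbing integer entries into their neighbours, we may now assume that $K=M(r_1,\dots,r_n)$, with $n\ge3$ and all $r_i\in\mathbb Q-\mathbb Z$.

**Reduction to three tangles.** As each $r_i$ is rounded up or down, the sum of the roundings takes $n+1$ consecutive values. If one of them is odd and at least $3$ in absolute value, we have a good Möbius band and are done. Otherwise all the values lie in $[-2,2]$, so $n\le4$.

If $n=4$, rounding everything down gives the sum $-2$, and rounding everything up gives $2$. Both bands are good. Some $r_i$ has odd denominator, and one of its two roundings has odd error. So one of these two choices works.

If $n=3$, we may assume after taking a mirror image that the sums are $-1,0,1,2$. Let $f_i=p_i/q_i\in(0,1)$ be the fractional part of $r_i$, in lowest terms. Then
$$K=M(f_1-1,f_2,f_3)=M(f_1,f_2-1,f_3)=M(f_1,f_2,f_3-1).$$
Rounding everything up gives a good band, with errors $(p_i-q_i)/q_i$. If some $p_i$ is even, its error is odd and we are done.

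So let all the $p_i$ be odd. The determinant is congruent to $q_1q_2+q_2q_3+q_3q_1+q_1q_2q_3$ mod 2. Since it is odd, exactly one $q_i$ is even. After a cyclic permutation, it is $q_1$. Two cases remain.

**Case 1: $p_2>1$ or $p_3>1$.** Use, respectively,
$$K=P\Bigl(\frac{q_1}{p_1},\frac{q_2}{p_2},\frac{q_3}{p_3-q_3}\Bigr)\qquad\text{or}\qquad K=P\Bigl(\frac{q_1}{p_1},\frac{q_2}{p_2-q_2},\frac{q_3}{p_3}\Bigr).$$
One entry has even numerator, one has even denominator, and one is odd but not an integer. So no entry is an odd integer, and each has an even rounding. These roundings are non-zero, since the entries exceed $1$ in absolute value. Lemma 4(b) applies, and the odd entry has odd error.

**Case 2: $p_2=p_3=1$.** Now $K=P(-\rho,q_2,q_3)$, where $q_2,q_3\ge3$ are odd and $\rho=q_1/(q_1-p_1)>1$. The number $\rho$ has even numerator and odd denominator.

If $\rho$ is not an integer, round it to an odd integer $a\ge1$. Lemma 4(c) applies, and the error is odd.

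If $\rho$ is an integer, it is even, so the pretzel surface of $K$ is itself non-orientable. By Lemma 4(c) it is good unless $K$ is $P(-2,3,3)$, $P(-2,3,5)$ or $P(-2,5,3)$. These are the excluded torus knots. ∎

**Examples.** The knot $10_{128}=P(2,-\frac32,\frac73)$ rounds to $P(2,-2,2)$, with errors $0,\frac12,\frac13$. Its surface is a pair of pants plumbed with a 2-band and a 3-band. The knot $10_{139}=P(-\frac43,3,3)$ rounds to the trefoil $P(-1,3,3)$. Its surface is a punctured torus plumbed with a 3-band.
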